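# Thin tori and the discreteness of the Lagrangian flux-monodromy group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendel, Chassé and Leclercq gave a necessary condition and a sufficient condition for all Lagrangian flux-monodromy groups in a symplectic manifold to be discrete. Their proof of necessity rests on the Hamiltonian isotopies of product tori constructed by Chekanov and Schlenk. We give a short, self-contained proof of their theorem, using only general position for circles, the classification of complex bundles over a surface, and Moser's trick. The same argument gives a condition that is both necessary and sufficient.

## 1. Introduction

Let $(X,\omega)$ be a connected symplectic manifold of dimension $2n$ without boundary. It need not be compact or tame. Lagrangians are closed, connected and embedded, and $S^1=\mathbb R/\mathbb Z$. Paths are smooth, and we reparametrize time as needed when concatenating them.

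The *flux* of a path of Lagrangian embeddings $\iota_t:L\to X$, $t\in[0,1]$, is the class in $H^1(L;\mathbb R)$ whose value on a loop $c$ is the symplectic area of the cylinder $(t,\theta)\mapsto\iota_t(c(\theta))$. It is additive under concatenation of paths of embeddings and changes sign under reversal. By Stokes' theorem, it does not change if $\iota_t$ is replaced by $\iota_t\circ f_t$, where $f_t$ is an isotopy of $L$ starting at the identity.

Suppose that $\iota_0$ is the inclusion of $L\subset X$ and that $\iota_1(L)=L$. The *monodromy* of the path is the class of $\iota_1$ in the discrete group $\operatorname{MCG}(L)=\pi_0\operatorname{Diff}(L)$. The pairs (flux, monodromy) of all such paths form the *flux-monodromy group*
$$\Gamma(L)\subset H^1(L;\mathbb R)\rtimes\operatorname{MCG}(L).$$
Define
$$\mathcal P(X)=\{\omega(A): A\in H_2(X;\mathbb Z),\ c_1(A)=0\},$$
$$\mathcal P_S(X)=\{\omega(A): A\in \pi_2(X),\ c_1(A)=0\}.$$

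### The known result

The main general theorem of [BCL] is the following.

**Theorem A** (Brendel–Chassé–Leclercq [BCL, Theorem 1.7]). *If $\Gamma(L)$ is discrete for all Lagrangians $L\subset X$, then $\mathcal P_S(X)$ is discrete. Conversely, if $\mathcal P(X)$ is discrete, then $\Gamma(L)$ is discrete for all Lagrangians $L\subset X$.*

To my knowledge, the proof in [BCL] is the only one available. Its second half is short. Its first half has three stages:

1. It quotes Chekanov–Schlenk [CS, Proposition 6.1]. This produces, from a sphere in $X$, a Hamiltonian diffeomorphism with a prescribed normal form near an isotropic torus.
2. It adapts the proof of [CS, Theorem 1.5], keeping track of monodromy [BCL, Theorem 3.4]. This gives Hamiltonian isotopies between product tori whose thickness is independent of the sphere.
3. It closes up these isotopies through product tori.

### What is new

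We prove Theorem A without any of these stages. The key observation is that **the fluxes of loops of embeddings do not change when the base Lagrangian is made thinner**. We may therefore use a different thickness for each sphere, and no uniform bound is needed. It then suffices to move a framed circle around a loop and carry a thin torus along with it. No Hamiltonian isotopy is constructed. No monodromy has to be computed, because the embeddings themselves are periodic in time.

The argument gives an exact criterion at no extra cost. A *torus through* a loop $\gamma:S^1\to X$ is a smooth map $u:S^1\times S^1\to X$ with $u(0,\cdot)=\gamma$. Put
$$\mathcal P_\gamma=\{\omega(u): u\text{ is a torus through }\gamma,\ c_1(u)=0\}.$$
Both $\omega$ and $c_1$ define homomorphisms on the fundamental group of the free loop space of $X$, based at $\gamma$. Hence $\mathcal P_\gamma$ is a subgroup of $\mathbb R$, and it depends only on the free homotopy class of $\gamma$.

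**Theorem B.** *The group $\Gamma(L)$ is discrete for every Lagrangian $L\subset X$ if and only if $\mathcal P_\gamma$ is discrete for every loop $\gamma$ in $X$.*

**Theorem B implies Theorem A.** Any sphere can be attached to the null-homologous torus $(t,\theta)\mapsto\gamma(\theta)$ by a connected sum away from $t=0$. Therefore
$$\mathcal P_S(X)\subset\mathcal P_\gamma\subset\mathcal P(X)\qquad\text{for every }\gamma,$$
and both assertions of Theorem A follow.

Section 2 contains the whole proof. Section 3 contains complements, including examples showing that neither implication in Theorem A can be reversed.

### Credit and tools

Lemma 1(b) and Proposition 2 below are streamlined versions of the short half of the original proof [BCL, Propositions 2.5 and 3.1, Remark 3.2]. The idea of moving an isotropic circle across a sphere, with $c_1$ measuring the twisting of its normal bundle, comes from [CS]. Yau [Y, §§3–4] used thin tori around moving circles in $\mathbb R^4$, and conjugation by a change of radii, to realize monodromies. Here we use that device in an arbitrary $X$ to realize fluxes.

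Besides Moser's trick, which we write out, we use two textbook facts.

**(T1) General position.** If $\dim X\ge4$, every loop is homotopic to an embedded one. Moreover, every torus $u$ through an embedded loop is homotopic, relative to $t=0$, to one for which all the circles $u(t,\cdot)$ are embedded.

This is the usual jet and multijet transversality count [GG, Ch. II, §4]. The circles near $t=0$ are already embedded. Elsewhere, a generic $u$ has no solution of $\partial_\theta u(t,\theta)=0$, nor of $u(t,\theta)=u(t,\theta')$ with $\theta\neq\theta'$. Indeed, each is a system of $2n\ge4$ equations in at most three unknowns.

**(T2) Bundles over surfaces.** A Hermitian vector bundle over a closed connected oriented surface has a global unitary frame if its first Chern number is zero [MS, Ch. 2].

## 2. Proof of Theorem B

### 2.1 Loops of embeddings

Let $G(L)\subset H^1(L;\mathbb R)$ be the group of fluxes of *loops of Lagrangian embeddings*, meaning paths for which $\iota_0$ and $\iota_1$ both equal the inclusion.

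**Lemma 1.**

(a) *$G(L)$ is also the group of fluxes of loops based at any embedding $\iota':L\to X$ that is Lagrangian isotopic to the inclusion.*

(b) *$\Gamma(L)$ is discrete if and only if $G(L)$ is discrete.*

*Proof.* (a) Conjugate loops by a path from the inclusion to $\iota'$. The fluxes of this path and of its reverse cancel.

(b) We have $G(L)\times\{1\}\subset\Gamma(L)$, which gives one direction. For the other, take two paths with the same monodromy. After composing one of them with an isotopy of $L$, they end at the same embedding, so their fluxes differ by an element of $G(L)$. Thus the intersection of $\Gamma(L)$ with each open set $H^1(L;\mathbb R)\times\{m\}$ lies in a single coset of $G(L)$. ∎

### 2.2 Every flux is a period

**Proposition 2.** *If $\eta\in G(L)$ and $c$ is a loop in $L$, then $\eta(c)\in\mathcal P_c$.*

*Proof.* Let $\iota_t$ be a loop of Lagrangian embeddings with flux $\eta$. Then $u(t,\theta)=\iota_t(c(\theta))$ is a torus through $c$ of area $\eta(c)$. The spaces $d\iota_t(T_{c(\theta)}L)$ form a Lagrangian subbundle $\Lambda$ of $u^*TX$. Hence $u^*TX\cong\Lambda\otimes\mathbb C$ is isomorphic to its complex conjugate. So $c_1(u)=-c_1(u)$, that is, $c_1(u)=0$. ∎

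### 2.3 Every period is a flux

Let
$$N=S^1\times\mathbb R\times\mathbb C^{n-1},\qquad \omega_0=d\theta\wedge dp+\sum_{k=2}^n dx_k\wedge dy_k .$$
We write points of $N$ as $(\theta,v)$ with $v\in\mathbb R\times\mathbb C^{n-1}$, and let $C=\{v=0\}$ be the core circle. A *framing* of an embedded circle $\gamma:S^1\to X$ is a smooth family of linear symplectic isomorphisms
$$F(\theta):T_{(\theta,0)}N\to T_{\gamma(\theta)}X\qquad\text{with}\qquad F(\theta)\,\partial_\theta=\gamma'(\theta).$$

The next lemma is Weinstein's isotropic neighbourhood theorem [W] for circles. We recall its proof to show that it involves no choices once a metric is fixed.

**Lemma 3.** *To each framed embedded circle $(\gamma,F)$ one can assign a germ along $C$ of a symplectic embedding $\Phi:N\to X$ with $\Phi(\theta,0)=\gamma(\theta)$. For a smooth loop $(\gamma_t,F_t)$, $t\in S^1$, the assigned germs are represented by a smooth loop of symplectic embeddings $\Phi_t$ of one neighbourhood of $C$.*

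*Proof.* Fix a complete Riemannian metric on $X$ and set
$$g(\theta,v)=\exp_{\gamma(\theta)}\big(F(\theta)(0,v)\big).$$
Along $C$ we have $dg=F$, so the closed form $\sigma=g^*\omega-\omega_0$ vanishes at every point of $C$. With $r_s(\theta,v)=(\theta,sv)$, the radial homotopy formula gives a primitive $\beta$ of $\sigma$ that also vanishes at every point of $C$:
$$\beta_{(\theta,v)}(\xi)=\int_0^1\sigma_{(\theta,sv)}\big((0,v),\,dr_s\,\xi\big)\,ds .$$

Near $C$, the forms $\omega_s=\omega_0+s\sigma$, $s\in[0,1]$, are nondegenerate. Define vector fields $Y_s$ by $\omega_s(Y_s,\cdot)=-\beta$. They vanish on $C$, so their flow $h_s$ exists near $C$ for $s\in[0,1]$ and fixes $C$ pointwise. Since
$$\tfrac{d}{ds}\,h_s^*\omega_s=h_s^*(\sigma-d\beta)=0,$$
the map $\Phi=g\circ h_1$ satisfies $\Phi^*\omega=\omega_0$ and $\Phi(\theta,0)=\gamma(\theta)$.

For a loop $(\gamma_t,F_t)$, all these formulas are smooth and periodic in $t$. The map $(t,w)\mapsto(t,\Phi_t(w))$ is a local diffeomorphism near the compact set $S^1\times C$ and is injective on that set. It is therefore injective on a neighbourhood of that set. The case of a single framed circle is that of a constant loop. ∎

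**Proposition 4.** *Let $n\ge2$ and let $\gamma$ be a loop in $X$. There is a Lagrangian torus $L_\gamma\subset X$ such that*
$$\mathcal P_\gamma\times\{0\}^{n-1}\subset G(L_\gamma)\subset H^1(T^n;\mathbb R)=\mathbb R^n .$$

*Proof.* By (T1) we may assume that $\gamma$ is embedded.

**Step 1: a torus with $c_1=0$ gives a loop of framed circles.** Let $u$ be a torus through $\gamma$ with $c_1(u)=0$. By (T1) we may assume that every $\gamma_t=u(t,\cdot)$ is embedded. This changes neither $\omega(u)$ nor $c_1(u)$.

Choose an $\omega$-compatible almost complex structure $J$, which makes $TX$ Hermitian. The nowhere vanishing section $e=\partial_\theta u$ spans a trivial complex line bundle in $u^*TX$. Its orthogonal complement has Chern number $c_1(u)=0$, so by (T2) it has a unitary frame $e_2,\dots,e_n$. The symplectic frame
$$e,\ \ Je/|e|^2,\ \ e_2,\ Je_2,\ \dots,\ e_n,\ Je_n$$
defines a smooth loop of framings $F_t$ of the circles $\gamma_t$.

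Applied to $u(t,\theta)=\gamma(\theta)$, this shows that $\gamma$ has a framing. Fix one, $F$, once and for all. For any $u$ as above, we replace $F_t(\theta)$ by $F_t(\theta)F_0(\theta)^{-1}F(\theta)$. This is again a loop of framings of the $\gamma_t$, and now $F_0=F$.

**Step 2: the Lagrangian.** For $\varepsilon\ge0$ define $j_\varepsilon:T^n\to N$ by
$$j_\varepsilon(\theta_1,\dots,\theta_n)=\big(\theta_1,\,0,\,\varepsilon e^{2\pi i\theta_2},\dots,\varepsilon e^{2\pi i\theta_n}\big).$$
For $\varepsilon>0$ this is a Lagrangian embedding. Let $\Phi$ be a symplectic embedding representing the germ that Lemma 3 assigns to $(\gamma,F)$. Fix $\varepsilon_0>0$ such that $\Phi\circ j_\varepsilon$ is defined for all $\varepsilon\le\varepsilon_0$, and put
$$L_\gamma=\Phi\big(j_{\varepsilon_0}(T^n)\big).$$
This torus does not depend on $u$. We identify it with $T^n$ by $\Phi\circ j_{\varepsilon_0}$.

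**Step 3: the loop and its flux.** Given $u$, apply Lemma 3 to the loop $(\gamma_t,F_t)$ from Step 1. We get a loop $\Phi_t$ with $\Phi_0=\Phi$ near $C$. For sufficiently small $\varepsilon\in(0,\varepsilon_0]$, depending on $u$, the maps
$$\iota_t=\Phi_t\circ j_\varepsilon,\qquad t\in S^1,$$
form a loop of Lagrangian embeddings based at $\Phi\circ j_\varepsilon$.

The $k$-th component of its flux is the area of the closed torus swept out by the $k$-th coordinate circle of $T^n$. Letting $\varepsilon$ decrease to $0$ gives a homotopy of this torus, which preserves its area. For $k=1$ the homotopy ends at $u$. For $k\ge2$ it ends at the map $(t,\theta_k)\mapsto u(t,0)$, which has area zero. So the flux is
$$(\omega(u),0,\dots,0).$$

Finally, varying the radius joins $\Phi\circ j_\varepsilon$ to $\Phi\circ j_{\varepsilon_0}$ through Lagrangian embeddings. By Lemma 1(a), this flux belongs to $G(L_\gamma)$. ∎

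### 2.4 Conclusion

Suppose that every $\mathcal P_\gamma$ is discrete, and let $L$ be a Lagrangian. Choose loops $\ell_1,\dots,\ell_b$ in $L$ that form a basis of $H_1(L;\mathbb R)$. Evaluation on them identifies $H^1(L;\mathbb R)$ with $\mathbb R^b$. By Proposition 2,
$$G(L)\subset\mathcal P_{\ell_1}\times\dots\times\mathcal P_{\ell_b}.$$
So $G(L)$ is discrete, and $\Gamma(L)$ is discrete by Lemma 1(b).

Suppose instead that some $\mathcal P_\gamma$ is not discrete. Then $n\ge2$, because the second homology of a connected surface is cyclic. By Proposition 4, $G(L_\gamma)$ is not discrete, so neither is $\Gamma(L_\gamma)$.

This proves Theorem B, and with it Theorem A. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### Product tori

The non-discrete examples in [BCL] are suitably thin product tori in a Darboux ball. Our argument computes $G(L)$ for every product torus. Write
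$$T(a)=\{z\in\mathbb C^n:\pi|z_k|^2=a_k\text{ for all }k\},\qquad a_k>0 .$$

**Corollary 5.** *Let $n\ge2$, let $\chi:B\to X$ be a symplectic embedding of an open ball centred at $0\in\mathbb C^n$, and let $L=\chi(T(a))$ with $T(a)\subset B$. Then $G(L)=\mathcal P_S(X)^n$ in the standard basis. In particular, $\Gamma(L)$ is discrete if and only if $\mathcal P_S(X)$ is.*

*Proof.* A torus through a constant loop, cut open along $t=0$, is a cylinder with constant ends. It therefore defines a sphere in the same homology class. So $\mathcal P_c=\mathcal P_S(X)$ for every loop $c$ that is contractible in $X$. Proposition 2 now gives $G(L)\subset\mathcal P_S(X)^n$.

For the reverse inclusion, note that
$$\Psi(\theta,p,z)=\chi\Big(\sqrt{(a_1-p)/\pi}\;e^{2\pi i\theta},\,z\Big)$$
is a symplectic embedding near $C$. Take $\gamma=\Psi|_C$ and $F=d\Psi|_C$. In Lemma 3, choose the metric on $X$ so that $\Psi$ is an isometry near $C$ for the flat metric on $N$. Near $C$ we then have $g=\Psi$ and $\sigma=0$, so $\Phi=\Psi$.

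Thus, for small $\varepsilon_0$,
$$L_\gamma=\chi\big(T(a_1,\pi\varepsilon_0^2,\dots,\pi\varepsilon_0^2)\big),$$
which is isotopic to $L$ through product tori. Proposition 4 and Lemma 1(a) give $\mathcal P_S(X)\times\{0\}^{n-1}\subset G(L)$. The same argument applies to each coordinate, and $G(L)$ is a group. ∎

### The criterion differs from the earlier conditions

After stating Theorem A, the authors of [BCL] suggest that discreteness of $\mathcal P(X)$ might be the exact condition. In [BCL, Remark 3.2(2)] they note that it already suffices for the areas of tori with $c_1=0$ to generate a discrete group. The following examples show that neither of these conditions, nor discreteness of $\mathcal P_S(X)$, is equivalent to discreteness of all $\Gamma(L)$.

**Example 6: $\mathcal P_S(X)=0$, but some $\Gamma(L)$ is not discrete.** Let $X=\mathbb R^4/\mathbb Z^4$, with coordinates $(x_1,y_1,x_2,y_2)$ and
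$$\omega=dx_1\wedge dy_1+\sqrt2\,dx_2\wedge dy_2 .$$
Then $\pi_2(X)=0$ and $c_1=0$. Translate the loop $\gamma(\theta)=(\theta,0,\theta,0)$ once around the $y_1$ direction, or once around the $y_2$ direction. The resulting tori have areas $1$ and $\sqrt2$, up to sign. So $\mathcal P_\gamma$ is dense and $\Gamma(L_\gamma)$ is not discrete.

**Example 7: $\mathcal P(X)$ is dense, but every $\Gamma(L)$ is discrete.** This is an explicit instance of [BCL, Remark 3.2(2)]. Let $\Sigma$ be a closed surface of genus two. Let $\tau$ be an area form of total area $1$, and let $\alpha$ be a closed $1$-form with period group $\mathbb Z$. On $X=\Sigma\times\Sigma$ take
$$\omega=\tau_1+2\tau_2+\delta\,\alpha_1\wedge\alpha_2,$$
where subscripts denote pullbacks from the factors and $\delta$ is small and irrational. Then $\omega$ is symplectic and $c_1=-2[\tau_1]-2[\tau_2]$.

The class $[\mathrm{pt}\times\Sigma]-[\Sigma\times\mathrm{pt}]$ has Chern number $0$ and area $1$. If $\ell$ is a loop with $\int_\ell\alpha=1$, then $\ell\times\ell$ has Chern number $0$ and area $\delta$. Hence $\mathcal P(X)$ is dense. However, every map $T^2\to\Sigma$ has degree zero, so $\mathcal P_\gamma\subset\delta\mathbb Z$ for all $\gamma$. By Theorem B, every $\Gamma(L)$ is discrete.

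**Example 8: the free homotopy classes must be treated separately.** Let $D\subset T^2$ be a small open disc. Inside the torus $T^2\times T^2$ of Example 6, take the open set
$$X=(T^2\times D)\cup(D\times T^2).$$
It contains tori of Chern number $0$ with areas $1$ and $\sqrt2$, and these areas generate a dense group.

The manifold $X$ is homotopy equivalent to $T^2\vee T^2$, which is aspherical with fundamental group $\mathbb Z^2*\mathbb Z^2$. If $\gamma$ is contractible, then $\mathcal P_\gamma=\mathcal P_S(X)=0$. Otherwise, the centralizer $Z$ of $[\gamma]$ in this free product is isomorphic to $\mathbb Z$ or $\mathbb Z^2$. Every torus through $\gamma$ lifts to the cover of $X$ with fundamental group $Z$. That cover is homotopy equivalent to $S^1$ or $T^2$, so its second homology is cyclic. Hence every $\mathcal P_\gamma$ is cyclic, and every $\Gamma(L)$ is discrete by Theorem B.
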